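\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Einstein Connections with Skew Torsion on 3-Sasakian Manifolds]{Einstein Connections with Skew Torsion\\ on Arbitrary 3-Sasakian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every $3$-Sasakian manifold $(M^{4n+3},g)$ admits Einstein connections with nowhere vanishing skew torsion, and that the Einstein constant can be any number smaller than $4n+2$. Homogeneity and compactness are not assumed, and the metric is not deformed. For $n\ge2$, the horizontal part of the torsion of an Einstein connection is proved to carry at least the fraction $\frac{4n-6}{4n+3}$ of its squared norm, and this bound is attained on every $3$-Sasakian manifold. The bound contains the theorem of Draper, Ortega and Palomo that nontrivial invariant examples do not exist above dimension $7$. Finally, the construction is extended to show that every Riemannian manifold of dimension at least $13$ is Einstein with skew torsion for a suitable connection.
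\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M^{4n+3},g)$ is $3$-Sasakian when its metric cone is hyper-K\"ahler. It then carries three orthonormal Killing vector fields $\xi_1,\xi_2,\xi_3$, whose orthogonal complement $Q$ is a quaternionic vector bundle. Kashiwada proved in 1971 that these manifolds are Einstein, with $\Ric^g=(4n+2)g$, \cite{Ka}. We refer to \cite[Chapter 13]{BG} for their history and for many examples, most of them inhomogeneous.

The Levi-Civita connection does not preserve this structure, and it is often replaced by a metric connection $\nabla$ with totally skew-symmetric torsion, \cite{FI,AFr,AD}. Following Agricola and Ferreira \cite{AF}, such a connection is called \emph{Einstein with skew torsion} when the symmetric part of its Ricci tensor satisfies
\begin{equation}\label{einstein}
\Sym(\Ric^\nabla)=\lambda\, g
\end{equation}
for some function $\lambda$. It is \emph{nontrivial} if its torsion is not identically zero.

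Draper, Ortega and Palomo \cite{DOP} asked which $3$-Sasakian manifolds, with their own metric, admit nontrivial solutions of \eqref{einstein}. Their main theorem settles the case of invariant connections on homogeneous manifolds. For $n\ge1$, such solutions exist only on the $7$-dimensional spaces $\mathbb S^7$, $\R P^7$ and $\mathrm{SU}(3)/\mathrm U(1)$, where they are completely listed. In dimension $7$, solutions are also known without homogeneity, \cite{AF,DOP}. In higher dimensions, the adapted connections studied in \cite{DOP,Dr} are not Einstein. The canonical connection of a $3$-$(\alpha,\delta)$-Sasaki manifold is Einstein exactly when $\delta(2-n)=5\alpha$, \cite{AD}, which excludes the $3$-Sasakian case $\alpha=\delta=1$. Other results on \eqref{einstein} concern invariant connections on spheres \cite{DGP1,DGP2} and on naturally reductive or isotropy irreducible spaces \cite{Ch,CGW}. We are not aware of an earlier nontrivial solution for a compact $3$-Sasakian manifold with $n\ge2$.

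In this paper we answer the question for all $3$-Sasakian manifolds. For an Einstein metric, \eqref{einstein} is a pointwise quadratic condition on the torsion form. This was observed in \cite{AF}, where its solutions are called $3$-forms \emph{of Einstein type} and are used to produce examples on parallelizable manifolds. The difficulty is to solve the condition globally on a nontrivial tangent bundle. We regard it as a moment map equation, so that any $3$-form which is stable, in the sense of geometric invariant theory, can be transformed into a solution. We then show that the non-stable forms are rare enough to be avoided at every point.

The paper is organized as follows. Section~\ref{setup} fixes the notation. Section~\ref{tools} contains the algebraic tools. The first one is a case of the Kempf--Ness Theorem \cite{KN}, in its real version \cite{RS,BL}. Its use for Ricci curvature has a well-known precedent in Lauret's work on nilmanifolds (see \cite{La,BL}). The second one is an estimate of the codimension of the set of non-stable $3$-forms (Proposition~\ref{codim}). In Section~\ref{existence} we construct stable $3$-forms on $3$-Sasakian manifolds. Dimension $11$ requires a separate argument, based on the quaternionic structure.

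Section~\ref{connections} translates these results into statements on connections. We write $T^\nabla$ for the torsion and $\omega_\nabla$ for the corresponding $3$-form. The main result is Theorem~\ref{main}.
\begin{quote}\it
Let $(M^{4n+3},g)$ be any $3$-Sasakian manifold with $n\ge2$. For every smooth function $\lambda<4n+2$, Eq.~\eqref{einstein} has an infinite-dimensional family of solutions with nowhere vanishing skew torsion. Every Einstein with skew torsion connection satisfies
\[
\|\omega_\nabla|_Q\|^2\ \ge\ \frac{4n-6}{4n+3}\,\|\omega_\nabla\|^2,
\]
with equality exactly where all $T^\nabla(\xi_i,\xi_j)$ vanish. For each $\lambda$ as above, some solution attains equality at every point.
\end{quote}
Invariant $3$-forms vanish on $Q$. Hence the inequality is a sharp form, free of homogeneity, of the restriction to dimension $7$ found in \cite{DOP}, and the existence statement shows that this restriction comes from the invariance alone. The method also applies outside $3$-Sasakian geometry (Theorem~\ref{general}).
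\begin{quote}\it
Every Riemannian manifold of dimension at least $13$ admits an Einstein connection with nowhere vanishing skew torsion. If the manifold is compact, every sufficiently negative constant $\lambda$ occurs in \eqref{einstein}.
\end{quote}
As in \cite{AF,DOP}, the Einstein condition involves only the symmetric part of $\Ric^\nabla$. We make no claim about the skew-symmetric part.

\section{Set up}\label{setup}

Manifolds are second countable and all geometric objects are of class $C^\infty$.

Let $(W,g)$ be a Euclidean space of dimension $m$. Forms are normed so that the monomials $e^{i_1}\wedge\dots\wedge e^{i_k}$, $i_1<\dots<i_k$, of an orthonormal basis are orthonormal. Symmetric endomorphisms are identified with symmetric bilinear forms, and $\langle A,B\rangle=\mathrm{tr}(AB)$. For $\omega\in\Lambda^3W^*$, put
\[
\mu_\omega(x,y)=\langle\iota_x\omega,\iota_y\omega\rangle,\qquad\text{so that}\qquad \mathrm{tr}\,\mu_\omega=3\|\omega\|^2 .
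\]
We write $\mu^g_\omega$ when the inner product has to be specified. Let $A\cdot\omega=\frac{d}{dt}\big|_{0}(e^{tA})^*\omega$. If $A$ is symmetric, with orthonormal eigenvectors $e_i$ and eigenvalues $a_i$, then $A$ multiplies the coefficient $\omega_{ijk}=\omega(e_i,e_j,e_k)$ by $a_i+a_j+a_k$. Therefore,
\begin{equation}\label{moment}
\langle A\cdot\omega,\omega\rangle=\sum_{i<j<k}(a_i+a_j+a_k)\,\omega_{ijk}^2=\langle A,\mu_\omega\rangle .
\end{equation}

On a Riemannian manifold $(M,g)$, the metric connections with skew torsion correspond bijectively to the $3$-forms, by means of $\nabla=\nabla^g+\frac12T^\nabla$ and $\omega_\nabla(X,Y,Z)=g(T^\nabla(X,Y),Z)$. Their Ricci and scalar curvatures satisfy (\cite{FI}, \cite[Theorem~1.1]{AF})
\begin{equation}\label{ricci}
\Sym(\Ric^\nabla)=\Ric^g-\tfrac12\,\mu_{\omega_\nabla},\qquad s^\nabla=s^g-\tfrac32\|\omega_\nabla\|^2 .
\end{equation}

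Now let $(M^{4n+3},g)$ be $3$-Sasakian, with Reeb vector fields $\xi_r$, dual $1$-forms $\eta_r$ and endomorphism fields $\varphi_r=-\nabla^g\xi_r$, $r=1,2,3$. The \emph{horizontal} distribution is $Q=\bigcap_r\ker\eta_r$ and the \emph{vertical} one is $Q^\perp$. Apart from $\Ric^g=(4n+2)g$, we only need that the $\varphi_r$ restrict to anticommuting orthogonal complex structures on $Q$ with $\varphi_1\varphi_2=\varphi_3$, \cite[Chapter 13]{BG}. Denoting by $X^h$ the horizontal part of $X$, we define
\[
\Omega_r(X,Y)=g(X^h,\varphi_rY^h),\qquad \omega_0=\sum_{r=1}^3\eta_r\wedge\Omega_r .
\]
A local orthonormal frame is \emph{adapted} if it consists of $\xi_1,\xi_2,\xi_3$ and $n$ horizontal quadruples $X,\varphi_1X,\varphi_2X,\varphi_3X$. Such a frame identifies the tangent spaces with a fixed model
\[
W=V\oplus H,\qquad V=\R^3,\quad H=\mathbb H^n,
\]
in which $g$, $\xi_r$, $\Omega_r$ and $\omega_0$ are constant. We keep the same symbols in the model.

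We use the elementary properties of semialgebraic sets, \cite[Chapter 2]{BCR}. They are finite unions of submanifolds. Their images under semialgebraic maps are semialgebraic and of no larger dimension, and injective semialgebraic maps preserve dimension.

\section{The Kempf--Ness Theorem for 3-Forms and Algebraic Tools}\label{tools}

Throughout this section, $W$ is a real vector space of dimension $m$.

\subsection{Stable 3-forms}
The next definition is the Hilbert--Mumford criterion \cite{MFK}, taken over $\R$. It should not be confused with Hitchin's notion of a form with open orbit.

\begin{definition}\label{stable}
A \emph{destabilizing datum} for $\omega\in\Lambda^3W^*$ is a basis $e_1,\dots,e_m$ of $W$ together with real \emph{weights} $a_1\le\dots\le a_m$, not all zero, such that $\sum_ia_i\le0$ and
\[
\omega(e_i,e_j,e_k)=0\quad\text{whenever}\quad a_i+a_j+a_k<0 .
\]
The form $\omega$ is \emph{stable} if it has no destabilizing datum. A $3$-form on a manifold is stable if it is so at every point.
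\end{definition}

The set $\Sigma\subset\Lambda^3W^*$ of non-stable forms is semialgebraic and $\mathrm{GL}(W)$-invariant. Given a destabilizing datum, put $F_i=\Span\{e_1,\dots,e_i\}$. Since the weights are ordered, $a_i+a_j+a_k<0$ implies $\omega(F_i,F_j,F_k)=0$. Hence \emph{each $e_i$ can be replaced by any vector of $F_i\setminus F_{i-1}$}.

Observe also that a stable form satisfies, for any inner product,
\begin{equation}\label{free}
A\cdot\omega\ne0\quad\text{for every symmetric } A\ne0 .
\end{equation}
Otherwise, the eigenvectors and eigenvalues of $A$ or of $-A$ would be a destabilizing datum.

The following lemma is a particular case of the theory in \cite{KN,RS,BL}. We include the standard proof.

\begin{lemma}\label{KN}
If $\omega$ is stable, there is a unique inner product $h$ on $W$ such that $\mu^h_\omega=h$. In a smooth family of stable forms, $h$ depends smoothly on the parameters.
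\end{lemma}

\begin{proof}
On the manifold of inner products, consider $f(h)=\|\omega\|_h^2+\log\det h$, where the determinant is taken in a fixed basis. Given $h$ and an $h$-symmetric endomorphism $A\neq0$, let $h_t=h(e^{tA}\cdot,\cdot)$. Every other inner product lies on one of these curves. In an $h$-orthonormal eigenbasis of $A$,
\[
f(h_t)=\sum_{i<j<k}e^{-t(a_i+a_j+a_k)}\omega_{ijk}^2+t\sum_ia_i+\log\det h .
\]
By \eqref{moment}, the derivative at $t=0$ is $\langle A,h-\mu^h_\omega\rangle$. Thus we are looking for the critical points of $f$. By \eqref{free}, the second derivative is positive for all $t$. So there is at most one critical point, and it is nondegenerate.

By stability, either $\sum_ia_i>0$ or there is some $\omega_{ijk}\ne0$ with $a_i+a_j+a_k<0$. In both cases, $f(h_t)\to+\infty$ as $t\to+\infty$. Fix $h$ and, for each unit $A$, choose $t_A>0$ with $f(h_{t_A})>f(h)$. This inequality persists for the unit endomorphisms close to $A$ and, by convexity, for all $t\ge t_A$. As the unit sphere is compact, $f>f(h)$ outside a compact set, and $f$ attains its minimum. Smooth dependence follows from the implicit function theorem and uniqueness.
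\end{proof}

\begin{proposition}\label{gauge}
Let $(M^m,g)$ be a Riemannian manifold with a stable $3$-form $\alpha$, and let $\mathcal V\subset TM$ be a subbundle.
\begin{enumerate}[i)]
\item There is an automorphism $P$ of $TM$ with $P\mathcal V=\mathcal V$ such that $\omega=P^*\alpha$ satisfies $\mu_\omega=g$.
\item There are a vector bundle $N\to M$ of rank $\binom m3-\binom{m+1}2$, an open neighbourhood $\mathcal U$ of the section $(g,0)$ in $S^2T^*M\oplus N$, and a smooth injective fibre-preserving map $\Theta\colon\mathcal U\to\Lambda^3T^*M$, such that $\Theta(g,0)=\omega$ and $\mu_{\Theta(b,\nu)}=b$ for all $(b,\nu)\in\mathcal U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{KN} gives a Riemannian metric $h$ with $\mu^h_\alpha=h$. Two metrics on a vector bundle are related by a canonical isometry, namely a positive square root. Apply this to $\mathcal V$ and to $TM/\mathcal V$, the latter being identified with the orthogonal complement of $\mathcal V$ for each metric. We obtain an isometry $P\colon(TM,g)\to(TM,h)$ which preserves $\mathcal V$. Then $\mu^g_{P^*\alpha}=P^*\mu^h_\alpha=g$.

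For ii), let $D\colon\Lambda^3T^*M\to S^2T^*M$ be the fibre derivative of $\tau\mapsto\mu_\tau$ at $\omega$. By \eqref{moment}, $\langle A,D\tau\rangle=2\langle A\cdot\omega,\tau\rangle$. Since $\omega$ is stable, \eqref{free} shows that $D$ is onto. Let $N=\ker D$ and let $\pi$ be the orthogonal projection on $N$. The map $\tau\mapsto(\mu_\tau,\pi(\tau-\omega))$ has invertible fibre derivative along $\omega$. By the inverse function theorem with parameters, it is a diffeomorphism from $\{\|\tau-\omega\|<r\}$ onto an open set $\mathcal U$, for some positive continuous function $r$ on $M$. We take $\Theta$ to be its inverse.
\end{proof}

\subsection{The codimension of the non-stable forms}
We use the usual count of parameters of flags. For $i\le j\le k\le m$, let $X(i,j,k)$ be the set of $3$-forms such that $\omega(F,F',F'')=0$ for some subspaces $F\subset F'\subset F''$ of dimensions $i,j,k$. Subtracting the dimension of the flag manifold from the number of linear conditions imposed by a fixed flag, we see that the codimension of $X(i,j,k)$ is at least
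\begin{equation}\label{kappa}
\begin{split}
\kappa(i,j,k)={}&\binom i3+\binom i2(k-i)+i\left[\binom{j-i}2+(j-i)(k-j)\right]\\
&-i(j-i)-j(k-j)-k(m-k).
\end{split}
\end{equation}

\begin{proposition}\label{codim}
The codimension of $\Sigma$ in $\Lambda^3W^*$ is at least $m+1$ if $m\ge13$, and at least $m+2$ if $m\ge15$.
\end{proposition}

\begin{proof}
Write $m=3d+9+\varepsilon$ with $\varepsilon\in\{0,1,2\}$, and put $\ell=2d+5+\varepsilon=m-d-4$. Thus $d=1$ and $\varepsilon\ge1$ for $m=13,14$, while $d\ge2$ for $m\ge15$. We are going to cover $\Sigma$ by finitely many sets of the required codimension.

The first one is the set $R$ of forms such that $\iota_w\omega$ has rank at most $4$ for some $w\ne0$. The $2$-forms of rank at most $4$ on $W/\R w$ have codimension $\binom{m-5}2$, so that
\[
\operatorname{codim}R\ge\binom{m-5}2-(m-1)\ge m+2\qquad(m\ge13).
\]
The others are the sets $X(i,j,k)$ in the next table, where $\kappa$ is computed from \eqref{kappa}.
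\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|l}
&\text{used for}&(i,j,k)&\kappa(i,j,k)&\text{inequality}\\ \hline
\mathrm{(a)}&m\ge13&(2,6,m-1)&2m-12&a_2+a_6+a_{m-1}\ge0\\
\mathrm{(b)}&m\ge13&(4,4,m)&2m-4&a_3+a_4+a_m\ge0\\
\mathrm{(c)}&m\ge13&(5,d+6,\ell+1)&\frac92d(d+1)-3+(3d+6)\varepsilon&a_5+a_{d+6}+a_{\ell+1}\ge0\\
\mathrm{(d)}&m\ge13&(\ell,\ell,\ell)&\binom\ell3-\ell(d+4)&a_{\ell-2}+a_{\ell-1}+a_\ell\ge0\\
\mathrm{(e)}&m\ge14&(3,m-4,m-4)&3\binom{m-7}2-4m+17&a_3+a_{m-5}+a_{m-4}\ge0\\
\mathrm{(f)}&m\ge15&(7,7,m-4)&10m-103&a_6+a_7+a_{m-4}\ge0\\
\mathrm{(g)}&m=14&(5,9,9)&15&a_5+a_8+a_9\ge0\\
\mathrm{(h)}&m=13&(4,9,9)&18&a_4+a_8+a_9\ge0\\
\mathrm{(i)}&m=13&(3,8,10)&21&a_3+a_8+a_{10}\ge0\\
\mathrm{(j)}&m=13&(5,5,11)&18&a_4+a_5+a_{11}\ge0
\end{array}
\]
In each row, $\kappa\ge m+1$, and $\kappa\ge m+2$ when $m\ge15$. For (c), note that $\kappa-m=\frac92d^2+\frac32d-12+(3d+5)\varepsilon\ge2$. For (d), we have $(\ell-1)(\ell-2)\ge6(d+6)$, whence $\kappa\ge2\ell\ge m+2$. The remaining rows are immediate.

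Suppose that $\omega$ belongs to none of these sets and has a destabilizing datum. The inequalities in the last column hold, since the failure of one of them gives $\omega(F_i,F_j,F_k)=0$ for the triple $(i,j,k)$ in the same row. Moreover,
\begin{equation}\label{rank}
a_1+a_j+a_k\ge0\qquad\text{if } j+k=2m-5 .
\end{equation}
Otherwise, the $2$-form $\iota_{e_1}\omega$ would vanish on $F_j\times F_k$. Its rank would be even and at most $(m-j)+(m-k)=5$, so that $\omega\in R$.

Split $\{1,\dots,m\}$ into the triples $\{1,m-3,m-2\}$, $\{2,6,m-1\}$, $\{3,4,m\}$ and the sets
\begin{align*}
J_1&=\{5\}\cup\{7,\dots,d+5\},& J_2&=\{d+6,\dots,2d+5\},\\
L&=\{2d+6,\dots,\ell\},& J_3&=\{\ell+1,\dots,m-4\}.
\end{align*}
Each $J_t$ has $d$ elements, and $L$ has $\varepsilon$ elements. Let $x=a_5$, $y=a_{d+6}$ and $z=a_{\ell+1}$ be the smallest weights on $J_1$, $J_2$ and $J_3$, so that $x\le y\le z$. The sum of the weights over each of the three triples is nonnegative, by \eqref{rank}, (a) and (b). The sum over $J_1\cup J_2\cup J_3$ is at least $d(x+y+z)$, which is nonnegative by (c). The sum over $L$ is nonnegative, because it consists of the $\varepsilon$ largest terms in (d).

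Since $\sum_ia_i\le0$, all these estimates are equalities. In particular, the weights are constant on each $J_t$ and
\begin{equation}\label{equalities}
\sum_ia_i=0,\qquad x+y+z=0,\qquad a_3+a_4+a_m=0,\qquad a_1+a_{m-3}+a_{m-2}=0 .
\end{equation}
If $\varepsilon\ge1$, the vanishing of the sum over $L$ together with (d) gives $a_{\ell-2}=a_{\ell-1}=a_\ell=0$, so that $y=0$. If $\varepsilon=0$, then (d) gives $y=a_\ell\ge0$. Now we check that $a_m\le0$.

\smallskip
$\ast$ If $m\ge15$, then $7\in J_1$ and $a_6=a_7=x$. Thus (f) reads $2x+z\ge0$, that is, $x\ge y$. As $y\ge0$, we get $x=y=z=0$. Then $a_{m-5}\le a_{m-4}=0$, and (e) gives $a_3\ge0$. By \eqref{equalities}, $a_m\le0$.

$\ast$ If $m=14$, then $a_7=a_8=a_9=0$ and (g) gives $x\ge0$. Again $x=y=z=0$, and we conclude with (e) as before.

$\ast$ If $m=13$, then $a_8=0$. By \eqref{equalities}, \eqref{rank} for $(j,k)=(8,13)$, (h) and (i),
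\[
a_{10}+a_{11}=-a_1\le a_{13}=-a_3-a_4\le a_{10}+a_9 .
\]
Hence $a_9=a_{10}=a_{11}$ and $a_{13}=2a_9$. Since $a_4\le a_5=x=-z=-a_9$, inequality (j) gives $a_9\le0$. So $a_{13}\le0$.

\smallskip
In all cases the weights are nonpositive and add up to zero. Then all of them vanish, which contradicts Definition~\ref{stable}.
\end{proof}

\section{Stable 3-Forms on 3-Sasakian Manifolds}\label{existence}

\subsection{General position}
We pass from codimension estimates to global sections by a standard transversality argument.

\begin{lemma}\label{transv}
Let $E\to M^m$ be a Euclidean vector bundle, $\sigma_0$ a section and $\mathcal B\subset E$ a subset. Assume that $M$ is covered by isometric trivializations $E|_U\cong U\times E_0$ in which $\sigma_0$ is a fixed vector $u_0$ and $\mathcal B$ is $U\times B_0$, for a fixed semialgebraic set $B_0\subset E_0$. If the intersection of $B_0$ with some open ball centred at $u_0$ has codimension at least $m+1$, then $E$ has a section which does not meet $\mathcal B$.
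\end{lemma}

\begin{proof}
Choose finitely many bounded sections $\sigma_1,\dots,\sigma_k$ which span every fibre. If $O\subset\R^k$ is a small ball around $0$, the submersion
\[
M\times O\to E,\qquad (p,t)\mapsto \sigma_0(p)+\textstyle\sum_it_i\sigma_i(p),
\]
takes values in the given balls. The preimage of $\mathcal B$ is then a countable union of submanifolds of dimension at most $(m+k)-(m+1)<k$. Its projection on $O$ has measure zero, and any $t$ outside this projection provides the required section.
\end{proof}

Taking $E=\Lambda^3T^*M$ and $\sigma_0=0$, Proposition~\ref{codim} gives the following.

\begin{corollary}\label{anymanifold}
Every manifold of dimension at least $13$ admits a stable $3$-form.
\end{corollary}

On a $3$-Sasakian manifold we need more, namely a stable form with values in
\[
Z=\{\omega\in\Lambda^3W^*:\ \omega(V,V,W)=0\}=(V^*\wedge\Lambda^2H^*)\oplus\Lambda^3H^* .
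\]
This subspace contains $\omega_0$ and has codimension $12n+1$.

\subsection{Case $n\ge3$}

\begin{lemma}\label{n3}
If $n\ge3$, there is an open ball $O\subset Z$ centred at $\omega_0$ such that $\Sigma\cap O$ has codimension at least $4n+4$ in $Z$.
\end{lemma}

\begin{proof}
Extend each $\psi\in\Hom(V,H)$ by zero on $H$, so that $\id+\psi\in\mathrm{GL}(W)$, and consider
\[
\Psi\colon\Hom(V,H)\times Z\to\Lambda^3W^*,\qquad \Psi(\psi,\omega)=(\id+\psi)^*\omega .
\]
Its differential at $(0,\omega_0)$ is $(\psi,\tau)\mapsto\psi\cdot\omega_0+\tau$. Suppose that $\psi\cdot\omega_0+\tau=0$ and put $x_r=\psi(\xi_r)$. Evaluating on $(\xi_i,\xi_j,y)$, for $i\ne j$ and $y\in H$, we get $\Omega_i(x_j,y)=\Omega_j(x_i,y)$, that is, $\varphi_ix_j=\varphi_jx_i$. Applying $\varphi_i\varphi_j$ gives $\varphi_jx_j=-\varphi_ix_i$. Three vectors which are pairwise opposite must vanish, so $\psi=0$ and then $\tau=0$.

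Thus $\Psi$ is an immersion at $(0,\omega_0)$, and it is injective on a product of balls $O'\times O$. It maps $O'\times(\Sigma\cap O)$ into $\Sigma$. Since $m=4n+3\ge15$, Proposition~\ref{codim} yields
\[
12n+\dim(\Sigma\cap O)\le\dim\Sigma\le(\dim Z+12n+1)-(m+2),
\]
which is the assertion.
\end{proof}

\subsection{Case $n=2$}
Proposition~\ref{codim} does not cover $m=11$. Here we keep $\omega_0$ fixed and only add a horizontal form.

\begin{lemma}\label{n2}
Let $n=2$ and $\sigma\in\Lambda^3H^*$. If $\omega_0+\sigma$ is not stable, there are $\theta_1,\theta_2,\theta_3\in H^*$ such that $\sigma+\sum_r\theta_r\wedge\Omega_r$ is decomposable or zero. In particular, the set of such $\sigma$ has codimension at least $16$ in $\Lambda^3H^*$.
\end{lemma}

\begin{proof}
Take a destabilizing datum for $\omega=\omega_0+\sigma$. At each of the three indices $i$ where $\dim(F_i\cap V)$ increases, replace $e_i$ by a unit vector of $F_i\cap V$ orthogonal to $F_{i-1}\cap V$. The basis now consists of an orthonormal basis $v_1,v_2,v_3$ of $V$, with weights $c_1\le c_2\le c_3$, and of vectors $f_1,\dots,f_8$, with weights $b_1\le\dots\le b_8$. Put
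\[
\Delta=b_1+\dots+b_8+c_1+c_2+c_3\le0 .
\]
The horizontal parts $x_i$ of the $f_i$ form a basis of $H$. Let $E_i=\Span\{x_1,\dots,x_i\}$. The endomorphisms $I_t=\sum_r\eta_r(v_t)\varphi_r$ are anticommuting orthogonal complex structures on $H$ with $I_1I_2=\pm I_3$, and $\omega(v_t,f_i,f_j)=g(x_i,I_tx_j)$. Consequently,
\begin{equation}\label{rule}
b_i+b_j+c_r\ge0\quad\text{unless}\quad E_j\perp(I_1E_i+\dots+I_rE_i).
\end{equation}
Two subspaces of $H$ whose dimensions add up to $9$ are not orthogonal. Hence
\begin{equation}\label{list}
b_i+b_{9-i}+c_1\ge0\quad(1\le i\le4),\qquad b_1+b_7+c_2\ge0,\qquad b_1+b_6+c_3\ge0 .
\end{equation}
We also have $b_2+b_3+c_3\ge0$. Otherwise $g(x_i,I_tx_j)=0$ for all $i,j,t\le3$, and an orthonormal basis of $E_3$ would generate three mutually orthogonal quaternionic lines in $\mathbb H^2$. Therefore,
\begin{equation}\label{first}
\Delta=(b_4+b_5+c_1)+(b_1+b_7+c_2)+(b_2+b_3+c_3)+b_6+b_8\ \ge\ b_6+b_8 .
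\end{equation}

Let $\beta=b_4+b_7+b_8$. We claim that
\begin{equation}\label{second}
\Delta\ge\beta-b_6 .
\end{equation}
If $I_3E_2=E_2$, then $g(x_1,I_3x_2)\ne0$, so that $b_1+b_2+c_3\ge0$ and
\[
\Delta=(b_3+b_6+c_1)+(b_4+b_5+c_2)+(b_1+b_2+c_3)+b_7+b_8\ge b_7+b_8\ge\beta-b_6 .
\]
If $I_3E_2\ne E_2$, then $I_1E_2+I_2E_2=I_1(E_2+I_3E_2)$ has dimension $4$. Now \eqref{rule} gives $b_2+b_5+c_2\ge0$, and
\[
\Delta=(b_3+b_6+c_1)+(b_2+b_5+c_2)+(b_1+b_6+c_3)+\beta-b_6\ge\beta-b_6 .
\]
This proves \eqref{second}.

Assume that $\beta\ge0$. Then \eqref{second} gives $b_6\ge\beta\ge0$, and \eqref{first} forces $b_6=b_7=b_8=0$ and $\Delta=0$. It follows that $\beta=0$, so $b_4=b_5=0$. The three brackets in \eqref{first} must vanish, whence $c_1=0$, and then $b_1\ge0$ by \eqref{list}. Thus the weights are nonnegative and add up to zero, which is impossible because they are not all zero.

Therefore $\beta<0$, and $\omega(f_i,f_j,f_k)=0$ as soon as one index is at most $4$. The restriction of $\omega$ to $H'=\Span\{f_1,\dots,f_8\}$ comes from a $4$-dimensional quotient, so it is decomposable or zero. As $H'$ is a complement of $V$, it is the image of a map $H\to W$ of the form $x\mapsto x+\sum_r\theta_r(x)\xi_r$. The pull-back of $\omega$ by this map is $\sigma+\sum_r\theta_r\wedge\Omega_r$, which proves the first assertion.

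Finally, the cone of decomposable $3$-forms on $H$ has dimension $16$, and the $\theta_r$ depend on $24$ parameters. Since $\dim\Lambda^3H^*=56$, the codimension is at least $56-40=16$.
\end{proof}

\subsection{The global statement}

\begin{proposition}\label{sasakistable}
Every $3$-Sasakian manifold $M^{4n+3}$ with $n\ge1$ admits a stable $3$-form $\alpha$. If $n\ge2$, it can be chosen so that $\alpha(\xi_i,\xi_j,\cdot)=0$ for all $i,j$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{transv} with the trivializations given by adapted frames. For $n\ge3$, take the subbundle of $\Lambda^3T^*M$ with fibre $Z$, the section $\omega_0$ and $B_0=\Sigma\cap Z$, and apply Lemma~\ref{n3}. For $n=2$, take $\Lambda^3Q^*$, the zero section and $B_0=\{\sigma:\omega_0+\sigma\in\Sigma\}$. By Lemma~\ref{n2}, there is a section $\sigma$ such that $\alpha=\omega_0+\sigma$ is stable.

For $n=1$, the manifold has a $G_2$-structure, \cite{AFr}. With respect to its associated metric, the corresponding $3$-form $\alpha$ satisfies $\mu_\alpha=3\,\id$. Suppose that it has a destabilizing datum at some point. We may take the basis orthonormal, and we let $A$ be the symmetric endomorphism with $Ae_i=a_ie_i$. By \eqref{moment}, $\sum(a_i+a_j+a_k)\alpha_{ijk}^2=3\sum a_i\le0$, while every summand on the left is nonnegative. Hence $A\cdot\alpha=0$. So $A\in\mathfrak g_2\subset\mathfrak{so}(7)$ and $A=0$, a contradiction.
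\end{proof}

\section{Einstein Connections with Skew Torsion}\label{connections}

\subsection{The 3-Sasakian metric}
We begin with a necessary condition. It extends to arbitrary torsions the comparison of traces made for invariant ones in \cite[Section~5.2]{DOP}. Given a $3$-form $\omega$ on a $3$-Sasakian manifold, let $\omega^{(k)}$ be its component in $\Lambda^k(Q^\perp)^*\otimes\Lambda^{3-k}Q^*$. In particular, $\omega^{(0)}=\omega|_Q$.

\begin{lemma}\label{trace}
The torsion form $\omega$ of an Einstein with skew torsion connection on a $3$-Sasakian manifold $(M^{4n+3},g)$ satisfies
\[
\|\omega^{(0)}\|^2=\frac{4n-6}{4n+3}\,\|\omega\|^2+\|\omega^{(2)}\|^2+2\|\omega^{(3)}\|^2 .
\]
\end{lemma}

\begin{proof}
As $g$ is Einstein, \eqref{ricci} shows that $\mu_\omega$ is a multiple of $g$. By taking traces, $\mu_\omega=\frac3{4n+3}\|\omega\|^2g$. Now \eqref{moment}, applied to the orthogonal projection on $Q^\perp$, gives
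\[
\|\omega^{(1)}\|^2+2\|\omega^{(2)}\|^2+3\|\omega^{(3)}\|^2=\frac9{4n+3}\|\omega\|^2 .
\]
It only remains to subtract this equality from $\sum_k\|\omega^{(k)}\|^2=\|\omega\|^2$.
\end{proof}

\begin{theorem}\label{main}
Let $(M^{4n+3},g)$ be a $3$-Sasakian manifold with $n\ge2$.
\begin{enumerate}[i)]
\item Every Einstein with skew torsion connection on $(M,g)$ satisfies
\begin{equation}\label{bound}
\|\omega_\nabla|_Q\|^2\ \ge\ \frac{4n-6}{4n+3}\,\|\omega_\nabla\|^2 .
\end{equation}
Equality holds at a point if, and only if, $T^\nabla(\xi_i,\xi_j)=0$ there for all $i,j$.

\item For every smooth function $\lambda<4n+2$, there is a metric connection with nowhere vanishing skew torsion such that $\Sym(\Ric^\nabla)=\lambda g$ and equality holds in \eqref{bound} on all of $M$.

\item For each such $\lambda$, the solutions of $\Sym(\Ric^\nabla)=\lambda g$ contain an infinite-dimensional family. It is parametrized injectively by the sections, with values in a neighbourhood of the zero section, of a vector bundle of rank $\binom{4n+3}3-\binom{4n+4}2\ge99$.
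\end{enumerate}
\end{theorem}

\begin{proof}
Item i) follows from Lemma~\ref{trace}, because $\omega^{(2)}=\omega^{(3)}=0$ is equivalent to $\omega(\xi_i,\xi_j,\cdot)=0$ for all $i,j$.

For ii), take $\alpha$ as in Proposition~\ref{sasakistable} and apply Proposition~\ref{gauge} with $\mathcal V=Q^\perp$. The form $\omega=P^*\alpha$ satisfies $\mu_\omega=g$, so it vanishes nowhere. Since $P$ preserves $Q^\perp$, it also satisfies $\omega(\xi_i,\xi_j,\cdot)=0$. Let $\nabla$ be the connection with
\[
\omega_\nabla=\sqrt{2(4n+2-\lambda)}\ \omega .
\]
By \eqref{ricci}, $\Sym(\Ric^\nabla)=(4n+2)g-(4n+2-\lambda)g=\lambda g$.

For iii), the last computation remains valid when $\omega$ is replaced by $\Theta(g,\nu)$, for any section $\nu$ of $N$ such that $(g,\nu)$ takes values in $\mathcal U$.
\end{proof}

This gives the answer to the existence question of \cite{DOP} in all dimensions.

\begin{corollary}
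Let $(M^{4n+3},g)$ be a $3$-Sasakian manifold, $n\ge0$, and let $\lambda\in\R$. There is a nontrivial metric connection with skew torsion such that $\Sym(\Ric^\nabla)=\lambda g$ if, and only if, $\lambda<4n+2$. In particular, there is always one with $\Sym(\Ric^\nabla)=0$.
\end{corollary}

\begin{proof}
The condition is necessary by the formula for $s^\nabla$ in \eqref{ricci}. For $n\ge2$ it is sufficient by Theorem~\ref{main}. The cases $n\le1$ are known, \cite{AF,DOP}: one takes a constant multiple of the volume form if $n=0$, and of a $G_2$-form compatible with $g$ if $n=1$.
\end{proof}

\begin{remark}
Let $M=G/H$ be a $3$-Sasakian homogeneous manifold. By \cite[Section~5.1]{DOP}, every $G$-invariant $3$-form is a sum of terms with a factor $\eta_r$, so it vanishes on $Q$. For $n\ge2$, inequality \eqref{bound} then forces an invariant Einstein with skew torsion connection to be the Levi-Civita one. This is the nonexistence part of the main theorem of \cite{DOP}. The same conclusion now holds on any $3$-Sasakian manifold with $n\ge2$, as soon as $T^\nabla(X,Y)$ is vertical for all horizontal $X,Y$.
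\end{remark}

\subsection{Arbitrary Riemannian metrics}
Stability does not involve a metric, and the map $\Theta$ allows us to compensate a Ricci tensor which is not a multiple of $g$.

\begin{theorem}\label{general}
Let $M$ be a manifold of dimension at least $13$, or a manifold of dimension $7$ or $11$ which admits a $3$-Sasakian structure. Then every Riemannian metric $g$ on $M$ admits a metric connection with nowhere vanishing skew torsion such that $\Sym(\Ric^\nabla)=\lambda g$ for some smooth function $\lambda$. Moreover:
\begin{enumerate}[i)]
\item If $M$ is compact, there is $\lambda_0\in\R$ such that every constant $\lambda\le\lambda_0$ occurs.
\item If $\Ric^g=\rho g$, every smooth function $\lambda<\rho$ occurs.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{anymanifold} and Proposition~\ref{sasakistable}, $M$ has a stable $3$-form. Let $\mathcal U$ and $\Theta$ be given by Proposition~\ref{gauge} for the metric $g$. Since $\mathcal U$ is open, we can choose a smooth function $u>0$ so large that $b=g+u^{-1}\Ric^g$ is positive definite and $(b,0)$ takes values in $\mathcal U$. When $M$ is compact, any sufficiently large constant will do. The form $\omega_\nabla=\sqrt{2u}\,\Theta(b,0)$ satisfies
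\[
\mu_{\omega_\nabla}=2u\,b=2u\,g+2\,\Ric^g .
\]
Hence it vanishes nowhere and, by \eqref{ricci}, $\Sym(\Ric^\nabla)=-u\,g$. This proves the first assertion and i). For ii), take $\omega_\nabla=\sqrt{2(\rho-\lambda)}\,\Theta(g,0)$.
\end{proof}

\begin{remark}
Some hypothesis on the dimension is necessary, since an Einstein metric of dimension $4$ or $5$ has no nontrivial Einstein with skew torsion connection, \cite[Example~2.14]{AF}. We do not claim that $13$ is the best bound. Our torsion forms come from a generic choice, and the construction does not control their derivatives. The skew-symmetric part of $\Ric^\nabla$ is $-\frac12\delta\omega_\nabla$, \cite{FI}, and we leave open whether the connections in Theorem~\ref{main} can be chosen with coclosed torsion.
\end{remark}

\end{document}
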